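# The Measurement Complexity of Every Generative Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Compressed sensing with a generative model recovers a signal $x$, from few measurements, with error comparable to its distance from the range $S$ of the model. The standard measurement bound is known to be tight for the hardest Lipschitz models. We ask what a *given* model needs, and prove two results that assume no special structure in $S$.

The first concerns sampling in a fixed orthonormal basis, as in MRI or inpainting. We define a linear program, with value $\Lambda$, such that every sampling mask needs $\Lambda/10$ samples. Conversely, for each fixed $\eta>0$, drawing $O(\Lambda H^\eta)$ independent samples from its solution suffices, at the cost of a constant factor in the error. Here $H$ is the metric entropy of the model. Independent variable-density sampling is therefore nearly optimal for every model. We determine its tradeoff between samples and error, and show that the factor $H^\eta$ cannot be removed.

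The second concerns unrestricted linear measurements. If any $m$ measurements achieve approximation factor $C$ for a model, then $2m$ Gaussian measurements achieve $O(C)$. In general $2m-1$ do not.

## 1 Introduction

Compressed sensing estimates a signal $x\in\mathbb R^n$ from far fewer than $n$ linear measurements, using a model of what signals look like. For us a *model* is any nonempty closed set $S\subseteq\mathbb R^n$. A randomized, nonadaptive scheme achieves *$(C,\delta)$-recovery* if, for each $x\in\mathbb R^n$, with probability at least $3/4$ its output satisfies
$$\|\hat x-x\|\le C\,\mathrm{dist}(x,S)+\delta. \tag{1}$$
All norms are Euclidean unless marked otherwise, and $C\ge1$.

Bora, Jalal, Price and Dimakis [BJPD17] took $S$ to be the image of a radius-$r$ ball under an $L$-Lipschitz generative model $G:\mathbb R^k\to\mathbb R^n$. They achieved (1) with $O(k\log\frac{Lr}{\delta})$ Gaussian measurements. Kamath, Karmalkar and Price [KKP19], and concurrently Liu and Scarlett [LS20], constructed models that need this many.

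In an application, however, the model is given, and so is the measuring device. Often the device can only read coordinates of $x$ in a fixed basis, such as pixels or Fourier coefficients. Which coordinates should it read, and how many?

For a linear subspace, leverage score sampling is optimal up to a logarithm [CM17, CP19]. Its nonlinear analogue, called Christoffel or local coherence sampling, draws coordinate $i$ with probability proportional to
$$\kappa_i=\sup_{0\ne u\in S-S}u_i^2/\|u\|^2.$$
The resulting upper bounds have the form $\sum_i\kappa_i$ times an entropy of the model [ACD23, BBP+23]. Whether this rule is near-optimal for nonlinear models is raised as an open question in [Adc24].

For general models it can be exponentially wasteful. Let $S=\{(e_a,c_a):a\in[N]\}$, where the $c_a\in\{\pm h^{-1/2}\}^h$ are at pairwise distance at least $1$ and $h=O(\log N)$. Reading the last $h$ coordinates and rounding gives $(6,0)$-recovery. Christoffel sampling spends almost all its samples on the first $N$ coordinates, and needs $\Omega(N)$ of them to see anything but zeros.

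Our main theorem gives a sampling density that is near-optimal for every model, together with a lower bound that certifies this. Let $H$ be the number of bits needed to describe a point of the model; for Lipschitz $G$ and constant $C$, it is $O(k\log\frac{Lr}\delta)$. We define a linear program with value $\Lambda$ and prove the following.

- Every mask achieving (1) reads at least $\Lambda/10$ coordinates, however its samples are correlated.
- For each $\ell$, drawing $O(\Lambda H^{1/\ell}\log^3H)$ *independent* samples from the solution of the program achieves (1) with the error multiplied by $36^{\ell+1}C^{\ell-1}$.
- The exponent $1/\ell$ is optimal. On some generative models, a correlated mask beats every independent sampling density by a factor of $H^{1/\ell}$, up to logarithms.

None of these bounds involves $n$. Up to a logarithmic factor, $\Lambda$ has a geometric meaning. It is the least total weight that can be placed on the coordinates so that, for every $t$, at most $2^t$ well-separated model points nearly agree with a given signal outside sets of weight $t$.

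The closest guarantee of this kind that we know is for adaptive binary classification, where Price and Zhou [PZ23] come within a factor $H$ of the optimal number of queries. Correlated queries have also been replaced by independent samples in property testing [FLV15], at a cost polynomial in $n$.

Our second result concerns unrestricted matrices. Here the answer for constant $C$ is essentially known to be the doubling dimension $D$ of $S$. Indyk and Naor [IN07] give the upper bound $O(D)$. Backurs et al. [BIPRW16] prove a lower bound $\Omega(D/\log C)$, stated for sparse vectors in general norms. A Bayesian counterpart appears in [JKDP21]. We give a formula that is tight for all $C\ge2$, with a lower bound that loses no constant in the number of measurements. It shows that designing the matrix for the model saves at most a factor of two over Gaussian measurements, and that this factor is attained.

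All our results are about the number of measurements. We do not claim efficient algorithms for decoding or for solving the linear program.

## 2 Proof overview

Logarithms are base 2. For a finite set $P$, let $\mathrm{sep}(P)$ be the least distance between two of its points, with $\mathrm{sep}(P)=\infty$ for a single point.

### 2.1 Sampling in a fixed basis.

After a rotation, the basis is the standard one. A *mask scheme* picks $T\subseteq[n]$ from an arbitrary distribution and decodes from $T$ and $x_T$. Its cost is $\mathbb E|T|$. An *independent scheme* forms $T$ by i.i.d. draws from a fixed distribution on $[n]$.

For the sampling results we take $\delta>0$ and $2\delta<\mathrm{diam}(S)<\infty$. A model of smaller diameter admits $(1,2\delta)$-recovery with no samples. Let $H\ge2$ be any integer such that

- $S$ is covered by $2^H$ balls of radius $\delta/C$ with centers in $S$, and
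- $\mathrm{diam}(S)\le2^H\delta/C$.

For a Lipschitz generative model we may take $H=O(k\log(2+CLr/\delta))$.

**The linear program.** A scheme must be able to tell apart well-separated points of $S$ after they have been slightly perturbed. The program asks that single coordinates carry enough information, in total, to do so.

A *test* is a pair $(Z,Y)$ of finitely supported random vectors in $\mathbb R^n$ such that $Z$ is uniform on a set $P\subseteq S$ and
$$\mathrm{sep}(P)>16C\sigma+2\delta,\qquad\text{where }\sigma^2=\mathbb E\|Y-Z\|^2.$$
A vector $q\in\mathbb R_{\ge0}^n$ is *feasible* for $(C,\delta)$ if
$$\sum_i q_i\,I(Z_i;Y_i)\ge\log|P|\quad\text{for every test.}\tag{2}$$
Let $\Lambda$ be the minimum of $\|q\|_1$ over feasible $q$.

For the lower bound, the adversary resamples the coordinates of $Y$ independently given $Z$. This preserves $\sigma$, and a correlated mask then learns no more than the sum of what its coordinates reveal separately.

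For the upper bound, the decoder keeps a list of $2^h$ candidates. Among $4g\|q\|_1$ independent samples, some sample must reveal very little new information about the best candidate. Applied to the posterior at that moment, (2) forces most of the posterior into $2^{h/g}$ small balls. Each round thus divides the logarithm of the list size by $g$ and multiplies the error by $O(C)$. After $\ell$ rounds with $g\approx H^{1/\ell}$, one candidate is left.

**Theorem 2.1.** *For every model $S$ as above:*

1. *If a mask scheme achieves $(C,\delta)$-recovery and $p_i=\Pr[i\in T]$, then $10p$ is feasible. In particular, $\mathbb E|T|\ge\Lambda/10$.*
2. *Let $q$ be feasible, let $1\le\ell\le\lceil\log H\rceil$ be an integer, and put $\Gamma=36^{\ell+1}C^{\ell-1}$. Then*
$$O\big(\|q\|_1\,H^{1/\ell}\log^3H\big)$$
*independent samples from $q/\|q\|_1$ suffice for $(\Gamma C,\Gamma\delta)$-recovery. The implied constant is absolute.*

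So any mask of cost $m$ can be replaced by $O_\eta(mH^\eta)$ independent draws from its own marginals. The error grows by a factor depending only on $\eta$ and $C$.

The feasible set is convex and inherits the coordinate symmetries of $S$. Hence, if $S$ is invariant under a transitive group of coordinate permutations, a constant vector $q$ is optimal. For example, uniformly random pixels are near-optimal for every image model invariant under cyclic shifts.

The proof is unchanged if each $x_i$ is a block of coordinates, such as a complex Fourier coefficient or a line of an MRI scan.

**A geometric form.** Write $q(B)=\sum_{i\in B}q_i$. Say that $s$ is *$(t,r)$-close* to $x$ if $\|(s-x)_{[n]\setminus B}\|\le r$ for some $B$ with $q(B)\le t$.

Call $q$ a *list-decoding weight* if the following holds for all $x\in\mathbb R^n$, $t\ge0$ and $r\ge\delta/C$: every $P\subseteq S$ with $\mathrm{sep}(P)>34Cr$ whose points are all $(t,r)$-close to $x$ has $|P|\le2^t$. This resembles the cut-counting bound behind graph sparsification [Kar99].

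**Theorem 2.2.** *If $q$ is feasible for $(C,\delta)$, then $\lambda q$ is a list-decoding weight for some $\lambda=O(\log(\|q\|_1C\,\mathrm{diam}(S)/\delta))$. Conversely, if $q$ is a list-decoding weight, then $40q$ is feasible for $(17C,17\delta)$.*

**The tradeoff is necessary.** We build signals out of $\ell+1$ levels whose norms decrease geometrically. Each level stores a description of all the larger levels, split into two shares by a one-time pad. A mask that reads both shares together can decode each level from the next smaller one. Independent samples almost never hit both shares, and learn almost nothing.

**Theorem 2.3.** *Fix an integer $\ell\ge1$ and $C\ge104$. Put $\delta=(C/52)^{-\ell}$ and $\Gamma'=(C/52)^\ell/100$. For infinitely many $H$ there is a Lipschitz generative model with parameter $H$ such that:*

1. *some mask scheme of cost $O(H)$ achieves $(C,\delta)$-recovery;*
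2. *every independent scheme achieving $(\Gamma'C,\Gamma'\delta)$-recovery draws $\Omega((H/\log H)^{1+1/\ell})$ samples.*

*The implied constants depend only on $\ell$ and $C$.*

When $C$ is large in terms of $\ell$ we have $\Gamma'\ge\Gamma$, so the exponent in Theorem 2.1 is exact. Taking $C=104$ and $\ell$ large shows that a polynomial gap remains at every constant loss in accuracy.

### 2.2 Unrestricted measurements.

Let $m^*(S,C,\delta)$ be the least number of rows of a random matrix that permits $(C,\delta)$-recovery. Now $S$ may be unbounded and $\delta$ may be zero. For $b\ge2$ define
$$\dim_{b,\delta}(S)=\sup\left\{\frac{\log|P|}{\log\big(b\cdot\mathrm{diam}(P)/\mathrm{sep}(P)\big)}\ :\ P\subseteq S,\ 2\le|P|<\infty,\ \mathrm{sep}(P)>\delta\right\},$$
where the empty supremum is $0$.

The lower bound adds Gaussian noise whose covariance is proportional to that of $P$, so that every measurement has the same signal-to-noise ratio. The upper bound looks for the finest net of $S$ that is consistent with the measurements.

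**Theorem 2.4.** *Let $C\ge2$ and $\delta\ge0$.*

1. *For every model $S$,*
$$\dim_{500C,\,4\delta}(S)\ \le\ m^*(S,C,\delta)\ \le\ 60\dim_{C,\,\delta/(8C)}(S)+501,$$
*and Gaussian matrices attain the upper bound.*
2. *For every model $S$, if some $m\ge1$ measurements achieve $(C,\delta)$-recovery, then $2m$ Gaussian measurements achieve $(O(C),O(C\delta))$-recovery.*
3. *For each $m\ge2$ and arbitrarily large $C$, there is a model with $m^*(S,C,0)\le m$ for which $2m-1$ Gaussian measurements force an approximation factor $\Omega_m(C^{m/(m-1)})$.*

Since $500C\le C^{10}$, part 1 gives $m^*(S,C,0)=\Theta(1+\dim_{C,0}(S))$ with absolute constants whenever $|S|\ge2$. Applying its lower bound to the separated set built in [KKP19] recovers the lower bound of that paper.

## 3 Sampling proofs

**Notation.** We write $d=\mathrm{dist}(x,S)$ and $Q=\|q\|_1$. Every feasible $q$ has $Q\ge1$: take $P$ to be two points more than $2\delta$ apart, and $Y=Z$.

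**Lower bound.**

*Proof of Theorem 2.1, part 1.* Fix a test $(Z,Y)$ with $|P|\ge2$. Given $Z$, draw the coordinates of $X$ independently, with $X_i$ distributed as $Y_i$ given $Z_i$. Each pair $(Z_i,X_i)$ has the law of $(Z_i,Y_i)$. Hence $\mathbb E\|X-Z\|^2=\sigma^2$, and $\|X-Z\|\le4\sigma$ with probability at least $15/16$.

Run the scheme on $X$. With probability at least $\frac{15}{16}\cdot\frac34>0.7$,
$$\|\hat x-Z\|\le4(C+1)\sigma+\delta<\mathrm{sep}(P)/2,$$
and then rounding $\hat x$ to $P$ returns $Z$. The binary entropy of $0.3$ is less than $0.882$, so Fano's inequality gives
$$I(Z;\hat x)\ge\log|P|-0.882-0.3\log(|P|-1)\ge0.1\log|P|.$$

Now fix the randomness of the scheme, which is independent of $(Z,X)$. By subadditivity of entropy and the conditional independence of the $X_i$,
$$I(Z;X_T)\le\sum_{i\in T}I(Z_i;Y_i).$$
Averaging over $T$ gives $0.1\log|P|\le\sum_ip_iI(Z_i;Y_i)$. ∎

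**Shrinking a list.** The next lemma is the main step of the upper bound. Conditioning on a prefix of the samples to make the next one uninformative is a device familiar from correlation rounding [RT12].

**Lemma 3.1.** *Let $q$ be feasible, let $P\subseteq S$ have $1\le|P|\le2^h$, and let $r\ge2\delta/C$ and $g\ge1$. There is a randomized decoder that reads $M=\lceil4gQ\rceil$ independent samples from $q/Q$ and outputs a nonempty $P'\subseteq P$ with $|P'|\le2^{h/g}$, such that for every $x$ with $\mathrm{dist}(x,P)\le r$,*
$$\Pr[\mathrm{dist}(x,P')\le36Cr]\ge3/4.$$

*Proof.* The decoder rounds each value it reads to a multiple of $r/\sqrt n$. It is then sampling a grid point $y$ with $\|y-x\|\le r$. This point lies in the finite set $\mathcal Y$ of grid points within $2r$ of $P$. It suffices to achieve $\mathrm{dist}(y,P')\le35Cr$ with probability $3/4$ for each $y\in\mathcal Y$.

There are finitely many inputs and finitely many deterministic decoders. By the minimax theorem, we may assume that the input is a random $Y\in\mathcal Y$ with a known distribution. Let $Z$ be a point of $P$ nearest to $Y$.

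Let $O_j=(i_j,Y_{i_j})$ be the $j$th sample. By the chain rule,
$$h\ \ge\ I(Z;O_1,\dots,O_M)\ =\ \sum_{j=1}^M\sum_i\frac{q_i}{Q}\,I(Z;Y_i\mid O_1,\dots,O_{j-1}).$$
So for some $j$, the prefix $O=(O_1,\dots,O_{j-1})$ satisfies
$$\sum_iq_i\,I(Z;Y_i\mid O)\le\frac h{4g}.\tag{3}$$

For each pair $(z,o)$ of positive probability, define
$$c(z,o)=\sum_iq_i\,\mathrm{KL}\big(\mathrm{law}(Y_i\mid Z=z,O=o)\,\big\|\,\mathrm{law}(Y_i\mid O=o)\big).$$
The mean of $c(Z,O)$ is the left side of (3). By Markov's inequality, $c(Z,O)\le h/g$ with probability at least $3/4$.

On seeing $O=o$, the decoder outputs a maximal subset $P'$ of $\{z:c(z,o)\le h/g\}$ with $\mathrm{sep}(P')>32Cr+2\delta$. If there is no such $z$, it outputs an arbitrary point of $P$. Whenever $c(Z,O)\le h/g$, maximality gives
$$\mathrm{dist}(Y,P')\le2r+32Cr+2\delta\le35Cr.$$

It remains to bound $|P'|$. Let $Z'$ be uniform on $P'$. Given $Z'=z$, draw $Y'$ from $\mathrm{law}(Y\mid Z=z,O=o)$. We always have $\|Y'-Z'\|\le2r$, so $(Z',Y')$ is a test. For any distribution $\nu$,
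$$I(Z_i';Y_i')\le I(Z';Y_i')\le\mathbb E\,\mathrm{KL}\big(\mathrm{law}(Y_i'\mid Z')\,\|\,\nu\big).$$
Take $\nu=\mathrm{law}(Y_i\mid O=o)$ and apply (2):
$$\log|P'|\le\sum_iq_iI(Z_i';Y_i')\le\mathbb E\,c(Z',o)\le h/g.\qquad∎$$

**Upper bound.**

*Proof of Theorem 2.1, part 2.* Set
$$t=\lceil8\ln(4\ell(H+1))\rceil,\qquad g=2H^{1/\ell}+2\log t.$$
Draw $\ell t$ independent batches of $\lceil4gQ\rceil$ samples each. The total is $O(QH^{1/\ell}\log^3H)$.

Suppose first that we know some $\sigma\ge\max(d,\delta/C)$, and put $r_j=2\sigma(36C)^j$. Let $P_0\subseteq S$ consist of the centers of the cover in the definition of $H$. Then $\mathrm{dist}(x,P_0)\le r_0$.

In round $j=1,\dots,\ell$, apply Lemma 3.1 to $P_{j-1}$ and $r_{j-1}$ on each of $t$ fresh batches. Let $P_j$ be the union of the $t$ outputs. Then $\log|P_j|\le\frac1g\log|P_{j-1}|+\log t$, so
$$\log|P_{\ell-1}|\le H/g^{\ell-1}+2\log t<g.$$
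Each output of round $\ell$ is therefore a single point. Return one of these $t$ points that is within $2r_\ell$ of more than half of them, or any of them if none qualifies.

Condition on $\mathrm{dist}(x,P_{j-1})\le r_{j-1}$. By Hoeffding's inequality, more than half of the outputs of round $j$ come within $r_j$ of $x$, except with probability $e^{-t/8}$. So with probability at least $1-\ell e^{-t/8}\ge1-\frac1{4(H+1)}$, the returned point is within $3r_\ell$ of $x$.

We remove the knowledge of $\sigma$ by Lepski's method [Lep91]. Run the procedure with $\sigma=2^u\delta/C$ for each $u=0,\dots,H$, on the same batches, and call the results $\hat x_u$. Put $E_u=6(36C)^\ell2^u\delta/C$. Output $\hat x_u$ for the least $u$ such that
$$\|\hat x_u-\hat x_v\|\le2E_v\quad\text{for all }v>u.$$

The output lies in $S$. If $d>2^H\delta/C\ge\mathrm{diam}(S)$, its error is at most $2d$. Otherwise let $u^*\ge0$ be least with $2^{u^*}\delta/C\ge d$. With probability at least $3/4$, we have $\|\hat x_v-x\|\le E_v$ for all $v\ge u^*$. Then $u^*$ passes the comparison, so the selected index is at most $u^*$. The error is at most
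$$3E_{u^*}\le18(36C)^\ell\max(2d,\delta/C)\le\Gamma\,(Cd+\delta).\qquad∎$$

**The geometric form.**

*Proof of Theorem 2.2.* Let $q$ be feasible and let $R=\mathrm{diam}(S)$. Take $x,t,r,P$ as in the definition of a list-decoding weight, with $|P|\ge2$. For $s\in P$, let $B_s$ be the set witnessing that $s$ is $(t,r)$-close to $x$. We must show $\log|P|\le\lambda t$.

First let $Z$ be uniform on two points $s,s'\in P$. Let $Y$ equal $Z$ on $B_s\cup B_{s'}$ and equal $x$ elsewhere. This is a test, so $q(B_s\cup B_{s'})\ge1$. Hence $t\ge1/2$.

Now let $Z$ be uniform on $P$, fix $s^0\in P$, and put $\Delta_i=r\sqrt{q_i/t}$. Where $q_i=0$, set $Y_i=Z_i$. For the other coordinates:

- If $i\notin B_Z$, set $Y_i=x_i$ and give $i$ the label $*$.
- If $i\in B_Z$, round $(Z_i-s_i^0)/\Delta_i$ toward zero to an integer $k_i$. Set $Y_i=s_i^0+k_i\Delta_i$ and give $i$ the label $k_i$.

Then $\|Y-Z\|^2\le2r^2$, so $(Z,Y)$ is a test. Also $\sum_{i\in B_Z}q_ik_i^2\le tR^2/r^2$.

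The information $I(Z_i;Y_i)$ is at most the entropy of the $i$th label. We bound this by its cross-entropy against the subprobability distribution
$$\nu(*)=\frac Q{Q+t},\qquad\nu(k)=\frac t{Q+t}\cdot\frac1{4(1+k^2)}.$$
Using (2), and Jensen's inequality for the terms $\log(1+k_i^2)$, we get
$$\log|P|\le Q\log\Big(1+\frac tQ\Big)+t\log\frac{4(Q+t)}t+t\log\Big(1+\frac{R^2}{r^2}\Big).$$
Since $t\ge1/2$ and $r\ge\delta/C$, this is $t\cdot O(\log(QCR/\delta))$.

For the converse, let $q$ be a list-decoding weight. Let $(Z,Y)$ be a test for $(17C,17\delta)$ with $|P|\ge2$, and put $t=\sum_iq_iI(Z_i;Y_i)$. Let $X$ be a copy of $Y$ that is independent of $Z$. Let $L_i$ be the ratio of the joint law of $(Z_i,Y_i)$ to the product of its marginals, evaluated at $(Z_i,X_i)$. Then
$$I(Z_i;Y_i)\ge\mathbb E[L_i\ln L_i-L_i+1]\ge0.4\Pr[L_i<1/4].$$
So the random set $B=\{i:L_i<1/4\}$ satisfies
$$\mathbb E\,q(B)\le2.5\,t,\qquad\mathbb E\|(Z-X)_{[n]\setminus B}\|^2\le4\sum_i\mathbb E\,L_i(Z_i-X_i)^2=4\sigma^2.$$

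Put $r=\max(6\sigma,\delta/C)$. By Markov's inequality, $Z$ is $(20t,r)$-close to $X$ with probability at least $1-\frac18-\frac19>\frac34$. So for some value $x$ of $X$, at least $\frac34|P|\ge\sqrt{|P|}$ points of $P$ are $(20t,r)$-close to $x$. Moreover $\mathrm{sep}(P)>272C\sigma+34\delta\ge34Cr$. Hence $\sqrt{|P|}\le2^{20t}$, which is (2) for $40q$. ∎

## 4 Separating masks from independent samples

We prove Theorem 2.3 for a finite model $S_0$, and then pass to a Lipschitz curve.

**The model.** Put $\rho=C/52\ge2$ and let $K$ be a large power of two. Let $N=2^w$ be the least power of two with $N\ge25(K\rho)^{2\ell+2}$, so that $w=\Theta(\log K)$.

The coordinates are divided into levels $j=0,\dots,\ell$. Level $j$ has $K^{\ell+1-j}$ blocks. Each block has $N$ pairs of coordinates, indexed by *positions* $p\in\mathbb F_N$.

A point of $S_0$ is specified by choosing, for each level $j$, an *active block* $b_j$ and a polynomial $f_j$ over $\mathbb F_N$ of degree less than $K^j$. Let $u_j(p)\in\{\pm1\}$ encode the first bit of $f_j(p)$. For uniformly random $f_j$, these signs are unbiased and $K^j$-wise independent.

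The *key* $\tau_j=(b_0,f_0,\dots,b_j,f_j)$ has $h_j\le4wK^j$ bits, which is at most $N/8$ for large $K$. By the Gilbert–Varshamov bound, for each $j\ge1$ we can encode $\tau_{j-1}$ as a word $c_j\in\{\pm1\}^N$ of a code with relative distance $1/4$. Let $c_0$ be the all-ones word.

The point is $s=(v_0,\dots,v_\ell)$. The vector $v_j$ vanishes outside block $b_j$, and its pair at position $p$ of that block is
$$\alpha_j\,\big(u_j(p),\ u_j(p)c_j(p)\big),\qquad\alpha_j=\rho^{-j}/\sqrt{2N}.$$
Thus $\|v_j\|=\rho^{-j}$, and $\tau_j$ determines $v_j$.

**Lemma 4.1.** *A mask of size $O(\ell wK^\ell)$ achieves $(52\rho,\rho^{-\ell})$-recovery for $S_0$.*

*Proof.* For each $j\ge1$, pick $n_j=\lceil32(h_{j-1}+\ln(20\ell))\rceil$ independent uniform positions. Read the pairs at these positions in every block of level $j$. This has the stated size.

Round each value to $\{0,\pm\alpha_j\}$. At each sampled position, if exactly one block has two nonzero entries, record the product of their signs. Otherwise record $+1$. Decode $\tau_{j-1}$ by choosing the codeword that agrees best with the recorded signs, and output the corresponding $v_{j-1}$. Output zero on level $\ell$.

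Write $x=s+e$ with $s\in S_0$ nearest to $x$, and let $e_j$ be the part of $e$ on level $j$. Call a position of level $j$ *corrupt* if, in some block, an entry of $e_j$ at that position has magnitude at least $\alpha_j/2$. At most a fraction $8\rho^{2j}\|e_j\|^2$ of the positions are corrupt, and every other position $p$ yields $c_j(p)$.

Let $F_j$ be the event that more than $n_j/16$ of the samples are corrupt. By Markov's inequality, $\Pr[F_j]\le128\rho^{2j}\|e_j\|^2$.

By Hoeffding's inequality, every wrong codeword differs from $c_j$ on more than $n_j/8$ samples, except with probability $2^{h_{j-1}}e^{-n_j/32}\le1/(20\ell)$. Suppose this holds at every level. Then $v_{j-1}$ is recovered exactly unless $F_j$ occurs, so
$$\|\hat x-s\|^2\le\rho^{-2\ell}+\sum_{j=1}^\ell4\rho^{-2(j-1)}\mathbf 1_{F_j}.$$
The sum has mean at most $512\rho^2\|e\|^2$. It is therefore at most $(51\rho\|e\|)^2$ with probability at least $4/5$. With probability at least $1-\frac15-\frac1{20}=\frac34$, we get $\|\hat x-x\|\le52\rho\|e\|+\rho^{-\ell}$. ∎

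**Lemma 4.2.** *No independent scheme with at most $M=K^{\ell+1}/4$ samples achieves $(\Gamma'C,\Gamma'\delta)$-recovery for $S_0$.*

*Proof.* Let $\pi$ be the sampling distribution. Call a pair of coordinates *heavy* if its $\pi$-mass exceeds $1/(100M^2)$, and *light* otherwise. Choose all the $b_j$ and $f_j$ uniformly and independently, giving a point $s$. Obtain $x$ from $s$ by setting every heavy pair to zero.

There are at most $100M^2$ heavy pairs, so $\|x-s\|\le10M/\sqrt N\le\rho^{-\ell-1}/2$. Successful recovery of $x$ would give
$$\|\hat x-s\|\le(\Gamma'C+1)\rho^{-\ell-1}/2+\Gamma'\delta<1/\sqrt2.$$
This determines $b_0$, because vectors $v_0$ in different blocks are $\sqrt2$ apart.

Consider the event that no light pair is drawn twice and that, for every $j$, block $b_j$ receives fewer than $K^j$ draws. The first condition fails with probability at most $\binom M2/(100M^2)\le1/200$. By Markov's inequality, the second fails with probability at most
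$$\sum_j\frac{M\,\pi(\text{level }j)}{K^{\ell+1-j}\cdot K^j}\le\frac14.$$

This event depends only on the draws and on the $b_j$. Fix values of these for which it holds. Block $b_0$ then receives no draw. For $j\ge1$, the nonzero values seen on level $j$ come from fewer than $K^j$ distinct positions, with one value per position. Given $f_0,\dots,f_{j-1}$, their signs are uniform and independent. Hence all the observed signs are jointly uniform.

Outside an event of probability $\frac14+\frac1{200}$, the observations can therefore be simulated without knowing $b_0$. So $b_0$ is guessed with probability at most $\frac14+\frac1{200}+K^{-\ell-1}<\frac34$. ∎

*Proof of Theorem 2.3.* List $S_0$ as $s_1,\dots,s_J$. These points have norm at most $2$. Linear interpolation gives a $1$-Lipschitz map $\gamma$ on $\mathbb R$ with $\gamma(4i)=s_i$ and $\|\gamma\|\le2$. Add two coordinates, and let $S$ consist of the points
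$$(s_i,a,0),\qquad(s_i,4i,b),\qquad(\gamma(a),a,2),\qquad\text{for }i\in[J],\ a\in[0,4J],\ b\in[0,2].$$
This is a connected union of segments of total length $O(J^2)$. It is therefore the range of an $O(J^2)$-Lipschitz map on $[-1,1]$, and we may take $H=\Theta(wK^\ell)$.

Since $S$ contains $S_0\times\{(0,0)\}$, Lemma 4.2 applies to $S$. This gives part 2, as $K^{\ell+1}=\Omega((H/\log H)^{1+1/\ell})$.

For part 1, read the two new coordinates $(a,b)$ and output them unchanged. On the other coordinates, use Lemma 4.1 if $b<1$, and output $\gamma(a)$ if $b\ge1$. Let $(s,a',b')$ be a point of $S$ nearest to $x$.

- If $b<1$ and $b'<2$, then $s\in S_0$ and Lemma 4.1 gives the guarantee.
- If $b\ge1$ and $b'>0$, then $s=\gamma(a')$ and the error is at most $2d$.
- Otherwise $d\ge|b-b'|\ge1$. Both decoders output vectors of norm at most $2$, so the error is at most $d+4\le5d$. ∎

## 5 Unrestricted measurement proofs

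**Lower bound.** The argument combines the Gaussian channel viewpoint of [PW11] with a volume comparison. A related packing bound, for noise added after measurement, appears in [GPV15].

**Lemma 5.1.** *If $m$ measurements achieve $(C,\delta)$-recovery, then $\dim_{500C,4\delta}(S)\le m$.*

*Proof.* Let $P\subseteq S$ be finite, with at least two points, diameter $R$ and separation $r>4\delta$. Let $Z$ be uniform on $P$, with covariance $\Sigma$. Put $\epsilon=r/(40CR)$, and let $W\sim N(0,\epsilon^2\Sigma)$ be independent of $Z$. Since $\mathrm{tr}\,\Sigma\le R^2$, we have $\|W\|\le4\epsilon R$ with probability at least $15/16$.

On input $Z+W$, with probability more than $0.7$ the output is within $8C\epsilon R+\delta<r/2$ of $Z$. Fix a matrix $A$ and a deterministic decoder that identify $Z$ with probability at least $0.7$.

Let $m'\le m$ be the rank of $A\Sigma A^\top$. It is positive, since otherwise the measurements would be constant. Centering and whitening turn the measurements into an equivalent observation
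$$U=\phi(Z)+N(0,\epsilon^2I_{m'}),\qquad\mathbb E\|\phi(Z)\|^2=m'.$$
By Markov's inequality, $\|U\|^2\le10m'$ with probability at least $0.8$. The decoding regions are disjoint, and the density of $U$ given $Z$ is at most $(2\pi\epsilon^2)^{-m'/2}$. By the volume bound in Fact A.1,
$$0.5\le\frac1{|P|}\,(2\pi\epsilon^2)^{-m'/2}\,(20\pi e)^{m'/2}.$$
Thus $|P|\le2(5.3/\epsilon)^m\le(500CR/r)^m$. ∎

**Gaussian measurements.**

**Lemma 5.2.** *Suppose $\dim_{b,\eta}(S)\le a$, where $b\ge2$ and $\eta\ge0$. Let $A$ have $M$ rows of independent $N(0,1/M)$ entries.*

1. *If $M\ge60a+500$, then $A$ permits $(b,8b\eta)$-recovery.*
2. *If $a\ge1$ and $M=2a$, then $A$ permits $(O(b),O(b\eta))$-recovery.*

*Proof.* Consider the scales $t_j=1.1^j$, for integers $j$ with $t_j\ge10\eta$. Let $N_j$ be a maximal subset of $S$ with pairwise distances exceeding $t_j/10$. Say that $s\in N_j$ *passes* if $\|As-Ax\|\le t_j$.

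The decoder outputs a passing point from the finest scale that has one. If arbitrarily fine scales have passing points, it picks one from each and outputs a limit point as $j\to-\infty$. If these rules give nothing, it outputs zero.

Fix $\kappa\in\{1.1,3\}$, a number $\beta\ge1$, and a scale $t_*=t_{j_*}$ with $t_*\ge\kappa(d+t_*/10)$. Fix a point $s\in N_{j_*}$ with $\|s-x\|\le d+t_*/10$. It passes unless $\|A(s-x)\|>\kappa\|s-x\|$. By Fact A.1, this exception has probability at most $1/8$ if $\kappa=3$, or if $\kappa=1.1$ and $M\ge500$.

Next we bound the probability that a point farther than $\beta t_*$ from $x$ passes at some scale $j\le j_*$. For $i\ge0$, consider the points of $N_j$ whose distance from $x$ lies in $(2^i\beta t_*,2^{i+1}\beta t_*]$, and put $u=\beta\,2^i1.1^{j_*-j}$. There are at most $(40bu)^a$ such points. Each passes with probability at most $\varphi(u)^M$, where $\varphi$ is defined in Fact A.1. So the probability is at most
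$$\sum_{i\ge0,\ j\le j_*}(40bu)^a\,\varphi(u)^M.\tag{4}$$
If (4) is at most $1/8$, then the error is at most $\beta t_*$ with probability at least $3/4$.

We can choose
$$t_*\le1.1\max\Big(\frac{\kappa d}{1-\kappa/10},\ 10\eta\Big),$$
unless $d=\eta=0$. In that case we let $t_*\to0$, which is valid because the decoder does not depend on $t_*$. To bound (4), we use $\sum_{i,j}u^{-p}\le22\beta^{-p}$ for $p\ge1$.

For part 1, take $\kappa=1.1$ and $\beta=0.7b\ge1.4$. Then $40bu\le58u^2\le u^{15}$ and $\varphi(u)\le u^{-1/4}$. So (4) is at most $22\cdot1.4^{-125}$. The error is at most $0.7b\max(1.4d,11\eta)\le bd+8b\eta$.

For part 2, take $\kappa=3$ and $\beta=20000b$. Since $\varphi(u)\le\sqrt e/u$, the sum (4) is at most $22(40eb/\beta)^a\le1/8$. The error is at most $11\beta(d+\eta)$. ∎

Parts 1 and 2 of Theorem 2.4 follow. For the upper bound in part 1, take $b=C$ and $\eta=\delta/(8C)$. For part 2, Lemma 5.1 lets us take $a=m$, $b=500C$ and $\eta=4\delta$.

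**The factor of two.** The hard model is a union of many $m$-dimensional cubes. A designed matrix can shrink them and lay them side by side, whereas their Gaussian images overlap once noise is added.

*Proof of Theorem 2.4, part 3.* Let $g$ be a large even integer and let $N=g^m$. The ambient space is the direct sum of $N$ copies of $\mathbb R\oplus\mathbb R^m$ and one copy of $\mathbb R^{n'}$. For $a\in[N]$ and $u\in[-\frac12,\frac12]^m$, let $s(a,u)$ equal $(1,u)$ in the $a$th copy and zero elsewhere. Let $S$ be the set of these points.

*The designed matrix.* Let $\gamma$ be a random bijection from $[N]$ to the centered grid of $g^m$ points with spacing $1/g$ in $[-\frac12,\frac12]^m$. Let $\xi_1,\dots,\xi_N$ be independent random signs. Let $A$ vanish on $\mathbb R^{n'}$ and send $(c,u)$ in the $a$th copy to $c\,\gamma(a)+\xi_au/(2g)$.

Expanding the square gives $\mathbb E\|Ae\|^2\le m\|e\|^2$ for every $e$. The images of distinct cubes are at least $1/(2g)$ apart, and $\mathrm{diam}(S)\le2\sqrt m$. Hence
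$$\|A(s-s')\|\ge\frac{\|s-s'\|}{4g\sqrt m}\qquad\text{for all }s,s'\in S.$$
Let $s\in S$ be nearest to $x$. With probability at least $3/4$, we have $\|A(x-s)\|\le2\sqrt m\,d$. Least squares over $S$ then achieves $C=16gm+1$ with $\delta=0$.

*Gaussian matrices.* Let $A$ have $M=2m-1$ rows of standard Gaussians. Take $x=s(a,u)+W$, where $a$ and $u$ are uniform, $W\sim N(0,\sigma^2I_{n'}/n')$ and $\sigma\le1$. As $n'\to\infty$, we have $\|W\|\le2\sigma$ with probability tending to $1$. Also, the law of $AW$ given $A$ tends to $N(0,\sigma^2I_M)$ in expected total variation. We take $n'$ large and replace $AW$ by this noise, at a cost of $0.01$ in probability.

Let $f_a$ be the density of the measurements given $A$ and $a$. The $f_a$ are i.i.d. random functions. Since $u-u'$ has density at most $1$ for independent uniform $u,u'$,
$$\mathbb E\!\int f_a^2=\mathbb E_{u,u'}\big(2\pi(2\sigma^2+\|u-u'\|^2)\big)^{-M/2}\le\int_{\mathbb R^m}\frac{dv}{(\sigma^2+\|v\|^2)^{M/2}}=O_m(\sigma^{1-m}).$$

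Let $p_1$ and $p_2$ be the averages of the $f_a$ over the two halves of $[N]$. Then $\mathbb E\int(p_1-p_2)^2=O_m(\sigma^{1-m}/N)$. The measurements have second moment $O_m(1)$. Apply Cauchy–Schwarz inside a ball of radius $T$ and Markov's inequality outside it:
$$\mathbb E\|p_1-p_2\|_1=O_m\Big(\sqrt{T^M\sigma^{1-m}/N}+T^{-2}\Big).$$
This is below $0.1$ for a suitable constant $T$ and a suitable $\sigma=\Theta_m(N^{-1/(m-1)})$. No decoder can then tell which half contains $a$ with probability $0.6$.

On the other hand, distinct cubes are at least $\sqrt2$ apart. So $(C',0)$-recovery with $2\sigma(C'+1)<1/\sqrt2$ would identify $a$ with probability more than $0.7$. Hence $C'=\Omega_m(g^{m/(m-1)})=\Omega_m(C^{m/(m-1)})$. ∎

## A Gaussian estimates

**Fact A.1.** *Let $A$ have $M$ rows of independent $N(0,1/M)$ entries, let $\|v\|=1$, and put $\varphi(u)=u^{-1}e^{(1-u^{-2})/2}$.*

1. *$\Pr[\|Av\|>3]\le1/9$ and $\Pr[\|Av\|>1.1]\le e^{-M/200}$.*
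2. *$\Pr[\|Av\|\le1/u]\le\varphi(u)^M$ for $u\ge1$.*
3. *$\varphi(u)\le u^{-1/4}$ for $u\ge1.4$.*
4. *A ball of radius $t\sqrt m$ in $\mathbb R^m$ has volume at most $(2\pi et^2)^{m/2}$.*

*Proof.* Item 1 follows from Markov's inequality and Gaussian concentration. Item 2 is the Chernoff bound for the lower tail of $\chi^2_M$. Item 3 says that $\frac34\ln u\ge\frac12(1-u^{-2})$. This holds at $u=1.4$, and the difference of the two sides increases for $u^2\ge4/3$. For item 4, the density of $N(0,t^2I_m)$ is at least $(2\pi et^2)^{-m/2}$ on the ball. ∎
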